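# A short proof of the existence theorem for normal lax extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Hofmann, Nora, Schröder and Wild proved that a set functor has a normal lax extension if it weakly preserves either inverse images, or both 1/4-iso and 4/4-epi pullbacks. We give a short proof of both cases from the definitions. We write down the extension explicitly, using the inclusion order on powersets. Its normality comes from the fact that the singletons form an antichain.

## 1. The theorem and its background

Throughout, $F\colon\mathbf{Set}\to\mathbf{Set}$ is a functor. For relations $r\subseteq X\times Y$ and $s\subseteq Y\times Z$, we write $s\cdot r\subseteq X\times Z$ for the composite and $r^\circ$ for the converse. Maps are identified with their graphs.

A *lax extension* of $F$ assigns to each relation $r\subseteq X\times Y$ a relation $Lr\subseteq FX\times FY$, such that

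- **(L1)** $r\subseteq r'$ implies $Lr\subseteq Lr'$;
- **(L2)** $Ls\cdot Lr\subseteq L(s\cdot r)$;
- **(L3)** $Ff\subseteq Lf$ and $(Ff)^\circ\subseteq L(f^\circ)$ for every map $f$.

It is *normal*, or *identity-preserving*, if $L1_X=1_{FX}$ for all $X$.

Let $T$, with projections $p,q$, be the pullback of $f\colon X\to Z$ and $g\colon Y\to Z$. The functor $F$ *weakly preserves* this pullback if, whenever $Ff(a)=Fg(b)$, some $t\in FT$ satisfies $Fp(t)=a$ and $Fq(t)=b$. The pullback is

- an *inverse image* if $f$ or $g$ is injective;
- *1/4-iso* if $p$ or $q$ is bijective;
- *4/4-epi* if $f,g,p,q$ are all surjective.

**Theorem** (Goncharov, Hofmann, Nora, Schröder, Wild [1]). *The functor $F$ has a normal lax extension if one of the following holds:*

- **(I)** *$F$ weakly preserves inverse images;*
- **(II)** *$F$ weakly preserves 1/4-iso pullbacks and 4/4-epi pullbacks.*

In [1], case (I) is also stated for functors preserving all pullbacks with an injective projection. Inverse images are such pullbacks, so that version is included.

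**Previous work.** For functors that weakly preserve all pullbacks, Barr's extension [2] is a normal lax extension. Marti and Venema [3] showed that a finitary functor has a normal lax extension exactly when it has a separating set of finitary monotone predicate liftings.

The only earlier proof of the Theorem that I know is the one in [1]. The sequel [4], on greatest normal lax extensions, quotes the existence result from there. That proof closes Barr's construction under composition, and then reduces arbitrary finite sequences of relations to sequences of length three and then two.

**What is new.** The contribution is the proof in Sections 2 and 3, which uses no outside result. It replaces arbitrary sequences of relations by one fixed relation, inclusion of subsets. This removes the need for difunctional relations, pushouts and all the constructions that modify sequences of relations.

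As a by-product, we get a formula for the least lax extension of any set functor, and hence an exact existence criterion (Section 4). Section 5 compares the two proofs and credits the ingredients.

## 2. A lax extension of any functor

Let $PX$ be the powerset of $X$, and let $\eta\colon X\to PX$ be the map $x\mapsto\{x\}$. For maps $f,g\colon W\to PX$, write $f\le g$ if $f(z)\subseteq g(z)$ for all $z\in W$.

For $u,v\in FPX$, say that there is a *step* $u\rightsquigarrow v$ if
$$u=Ff(w),\qquad v=Fg(w)$$
for some set $W$, some $w\in FW$ and some maps $f\le g\colon W\to PX$. In particular $u\rightsquigarrow u$. Write $u\sqsubseteq v$ if a finite chain of steps leads from $u$ to $v$.

If $h\colon PX\to PY$ is monotone, then $f\le g$ implies $hf\le hg$. So $Fh$ preserves steps, and hence preserves $\sqsubseteq$.

A relation $r\subseteq X\times Y$ gives a map $r^\sharp\colon X\to PY$, with $r^\sharp(x)=\{y: x\mathrel r y\}$. For $a\in FX$ and $b\in FY$, define
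$$a\mathrel{Lr}b\quad\iff\quad F\eta(b)\sqsubseteq Fr^\sharp(a).\tag{1}$$

**Lemma 1.** *$L$ is a lax extension of $F$.*

*Proof.* (L1) If $r\subseteq r'$, then $r^\sharp\le r'^\sharp$, so $Fr^\sharp(a)\rightsquigarrow Fr'^\sharp(a)$.

(L2) Let $a\mathrel{Lr}b$ and $b\mathrel{Ls}c$, where $s\subseteq Y\times Z$. Let $h\colon PY\to PZ$ send a subset to its image under $s$. Then $h$ is monotone, $h\eta=s^\sharp$ and $hr^\sharp=(s\cdot r)^\sharp$. Hence
$$F\eta(c)\sqsubseteq Fs^\sharp(b)=Fh(F\eta(b))\sqsubseteq Fh(Fr^\sharp(a))=F(s\cdot r)^\sharp(a).$$

(L3) Let $b=Ff(a)$. From $f^\sharp=\eta f$ we get $F\eta(b)=Ff^\sharp(a)$, so $a\mathrel{Lf}b$. From $\eta\le(f^\circ)^\sharp f$ we get $F\eta(a)\rightsquigarrow F(f^\circ)^\sharp(b)$, so $b\mathrel{L(f^\circ)}a$. ∎

Since $1_X^\sharp=\eta$, the extension $L$ is normal exactly when, for all $X$ and all $a,b\in FX$,
$$F\eta(a)\sqsubseteq F\eta(b)\quad\Longrightarrow\quad a=b.\tag{N}$$

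## 3. Normality

Assume (I) or (II). Then $F\eta$ is injective. Indeed, the pullback of $\eta$ along itself has identity projections, and it is both an inverse image and 1/4-iso.

For $B\subseteq Y$, let $[B]\subseteq FY$ be the image of the map $FB\to FY$ induced by the inclusion. For maps $f,g\colon W\to Y$ and a subset $A\subseteq W$, functoriality gives two facts:

- if $f$ maps $A$ into $B$, then $Ff$ maps $[A]$ into $[B]$;
- if $f$ and $g$ agree on $A$, then $Ff$ and $Fg$ agree on $[A]$.

If $F$ weakly preserves the pullback of $f$ along $B\hookrightarrow Y$, then
$$Ff(w)\in[B]\quad\Longrightarrow\quad w\in[f^{-1}B].\tag{2}$$
Under (I), this holds for all $f$ and $B$. Under either hypothesis, it holds when $f$ restricts to a bijection $f^{-1}B\to B$, since the pullback is then also 1/4-iso.

**Lemma 2.** *Let $B\subseteq Y$, and let $f,g\colon W\to Y$ agree on $f^{-1}B$. If $Ff(w)\in[B]$, then $Ff(w)=Fg(w)$.*

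*Proof.* Let
$$E=\{(y,y')\in Y\times Y:\ y\notin B\text{ or }y=y'\},$$
with projections $p,q$. By assumption, $\langle f,g\rangle$ is a map $W\to E$. Put $e=F\langle f,g\rangle(w)\in FE$, so that $Fp(e)=Ff(w)\in[B]$ and $Fq(e)=Fg(w)$.

The set $p^{-1}B$ is the diagonal of $B$, which $p$ maps bijectively onto $B$. So $e\in[p^{-1}B]$ by (2). Since $p$ and $q$ agree on the diagonal, $Fp(e)=Fq(e)$. ∎

Let $S\subseteq PX$ be the set of singletons.

**Lemma 3.** *If $u\rightsquigarrow v$ and $u,v\in[S]$, then $u=v$.*

*Proof.* Write $u=Ff(w)$ and $v=Fg(w)$, with $f\le g\colon W\to PX$. If $f(z)$ and $g(z)$ are both singletons, they are equal. So there is a map $m\colon W\to PX$ that agrees with $f$ on $f^{-1}S$ and with $g$ on $g^{-1}S$: take $f$ on $f^{-1}S$ and $g$ elsewhere. Lemma 2, applied to $f,m$ and to $g,m$, gives $u=Fm(w)=v$. ∎

**Proof of the Theorem.** We verify (N). Take a chain
$$F\eta(a)=u_0\rightsquigarrow u_1\rightsquigarrow\dots\rightsquigarrow u_n=F\eta(b).$$
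Its two ends lie in $[S]$. As $F\eta$ is injective, it suffices to prove $u_0=u_n$. By Lemma 3, this follows if the whole chain lies in $[S]$, or if the chain can be shortened to one step.

*Under (I), the whole chain lies in $[S]$.* Let $U\subseteq PX$ consist of the sets with at least one element, and $D\subseteq PX$ of the sets with at most one element.

Consider a step $Ff(w)\rightsquigarrow Fg(w)$ with $f\le g$. If $Ff(w)\in[U]$, then $w\in[f^{-1}U]$ by (2). Since $U$ is upward closed, $g$ maps $f^{-1}U$ into $U$, and so $Fg(w)\in[U]$. Symmetrically, since $D$ is downward closed, $Fg(w)\in[D]$ implies $Ff(w)\in[D]$.

As $u_0\in[U]$ and $u_n\in[D]$, every $u_i$ therefore lies in $[U]\cap[D]$. Finally, (2) for the inclusion map $U\to PX$ and the subset $D$ gives $[U]\cap[D]\subseteq[U\cap D]=[S]$.

*Under (II), two consecutive steps can be replaced by one.* Let
$$R=\{(A,B):A\subseteq B\subseteq X\},$$
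with projections $p,q\colon R\to PX$. Every step $Ff(w)\rightsquigarrow Fg(w)$ with $f\le g$ has the form $Fp(e)\rightsquigarrow Fq(e)$, where $e=F\langle f,g\rangle(w)\in FR$. So two consecutive steps are given by $e,e'\in FR$ with $Fq(e)=Fp(e')$.

The pullback of $q$ and $p$ is
$$T=\{(A,B,C):A\subseteq B\subseteq C\subseteq X\},$$
with projections $\pi(A,B,C)=(A,B)$ and $\pi'(A,B,C)=(B,C)$. All four maps $p,q,\pi,\pi'$ are surjective, because inclusion is reflexive. Hence some $t\in FT$ has $F\pi(t)=e$ and $F\pi'(t)=e'$. Since $p\pi\le q\pi'$, the element $t$ witnesses a single step $Fp(e)\rightsquigarrow Fq(e')$. ∎

## 4. Complements

This section is not needed for the Theorem, and $F$ is again arbitrary. The extension constructed in [1] is the least one and preserves converses. We check that (1) defines the same extension.

**Proposition 4.** *$L$ is the least lax extension of $F$, and $L(r^\circ)=(Lr)^\circ$ for all $r$. The functor $F$ has a normal lax extension if and only if (N) holds.*

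*Proof.* Let $K$ be a lax extension, let $b\in FY$, and let $\varepsilon=\{(B,y):y\in B\}\subseteq PY\times Y$. Put
$$M=\{u\in FPY: u\mathrel{K\varepsilon}b\}.$$
Since $\eta^\circ\subseteq\varepsilon$, axioms (L1) and (L3) give $F\eta(b)\in M$. If $f\le g\colon W\to PY$, then $\varepsilon\cdot f\cdot g^\circ\subseteq\varepsilon$, so (L1)–(L3) give
$$K\varepsilon\cdot Ff\cdot(Fg)^\circ\subseteq K\varepsilon.$$
Thus $u\in M$ and $u\rightsquigarrow v$ imply $v\in M$.

Consequently, $a\mathrel{Lr}b$ implies $Fr^\sharp(a)\in M$. Since $K\varepsilon\cdot Fr^\sharp\subseteq K(\varepsilon\cdot r^\sharp)=Kr$, we get $a\mathrel{Kr}b$. So $L$ is least.

The assignment $r\mapsto(L(r^\circ))^\circ$ is also a lax extension, so $(Lr)^\circ\subseteq L(r^\circ)$. Replacing $r$ by $r^\circ$ gives equality.

Finally, if some lax extension $K$ is normal, then $1_{FX}\subseteq L1_X\subseteq K1_X=1_{FX}$, so (N) holds. Conversely, (N) says that $L$ is normal. ∎

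For completeness, here is the necessary condition of [1], with a direct form of its proof.

**Proposition 5** ([1]). *If $F$ has a normal lax extension $K$, then $F$ preserves 1/4-iso pullbacks.*

*Proof.* Let $p,q$ be the projections of the pullback of $f\colon X\to Z$ and $g\colon Y\to Z$, with $p$ bijective. The relation $g^\circ\cdot f$ is then the map $k=qp^{-1}$. Therefore
$$(Fg)^\circ\cdot Ff\cdot(Fk)^\circ\subseteq K(k\cdot k^\circ)\subseteq K1_Y=1_{FY}.$$
So $Ff(a)=Fg(b)$ implies $b=Fk(a)$. Then $t=F(p^{-1})(a)$ is the unique element with $Fp(t)=a$ and $Fq(t)=b$. ∎

## 5. Comparison and credits

The table shows what replaces each stage of the proof in [1, Sections 3–4 and the appendix of the full version].

| Stage | Proof in [1] | Present proof |
|---|---|---|
| The extension | Union over all finite sequences of relations with composite contained in $r$ | Formula (1) |
| Use of 1/4-iso pullbacks | Monotonicity on difunctional relations, proved with pushouts, Trnková's intersection theorem and a separate empty case | Lemma 2: one explicit pullback |
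| Base case | Results for two and three relations, using element splitting, difunctional closure and induction on zigzags | Lemma 3: glue two maps |
| Case (I) | Prune the sequence in two passes, then shorten it using a further lemma on difunctional closure | The chain stays in $[U]\cap[D]$ |
| Case (II) | Adjoin two points to each intermediate set to make the inner relations total and surjective, then compose | Compose directly, since inclusion is reflexive |

Several ingredients have precedents.

- The step relation is Barr's lifting [2] of inclusion, and composing two steps through a weak pullback is the standard argument for that lifting.
- The transitive closure of a lifted order is used in the *posetification* of a functor by Balan, Kurz and Velebil [5, Remark 4.8]; see also [6, Section 3].
- Describing lax extensions through powersets and the membership relation is familiar from Marti and Venema [3] and Schoen [7]. Formula (1) is similar in shape to the Kleisli extension of an ordered monad, due to Seal (see [8]).
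- The strategy of testing the least lax extension for normality is from [1]. Lemmas 2 and 3 amount to special cases of the results there on difunctional relations and on triples of relations. The use of $U$ and $D$ is the counterpart of the "look ahead and behind" pruning there.

The simplification comes from formula (1): it makes these special cases sufficient, and each of them has a direct proof of a few lines.
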